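\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{cnjctr}{Conjecture}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\begin{document}
\title{Second differences of nearby primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s conjectured that the normalized gaps between primes are dense in $[0,\infty)$, but no specified positive number is known to be a limit point of $(p-p')/\log p$. We settle the corresponding question, unconditionally, for every translation-invariant integer linear form in three or more primes. In particular, there is an $m$ such that every real number is a limit point of $(p_{n+a}-2p_n+p_{n-b})/\log p_n$ for some $1\le a,b\le m$. We also show that $q_1-2q_2+q_3=N+O(1)$ has solutions in primes within $O(|N|+1)$ of each other, at every scale which is large compared with $N$. The proofs combine Maynard's sieve with a sharp theorem on sumsets of sets of density greater than $1/4$.
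\end{abstract}
\maketitle

\section{Introduction}
We call a linear form $\Psi(t_1,\dots,t_k)=a_1t_1+\dots+a_kt_k$ \emph{balanced} if the $a_i$ are non-zero integers with sum $0$. The value of a balanced form at $k$ primes depends only on the gaps between them, and we ask which values occur when the primes are close together. For the form $t_1-t_2$ there is a well-known prediction \cite{Erdos}.

\begin{cnjctr}[Erd\H{o}s]
Every non-negative real number is a limit point of the sequence $(p_{n+1}-p_n)/\log p_n$.
\end{cnjctr}

Goldston, Pintz and Y\i ld\i r\i m \cite{GPY} proved that $0$ is a limit point. After Zhang's theorem \cite{Zhang} on bounded gaps, Pintz \cite{Pintz1} showed that the limit points include an interval $[0,c]$, with $c>0$ ineffective. Maynard \cite{Maynard}, and independently Tao, then found a sieve which detects many primes in translates of any long admissible tuple. With this sieve Banks, Freiberg and Maynard \cite{BFM} showed that the limit points have lower density at least $1/8$. The proportion was raised to $1/4$ by Pintz \cite{Pintz2}, to $1/3$ by Merikoski \cite{Merikoski}, and to $25/74$ in a formalization maintained by Lin (see \cite{Lau}). Recently Lau \cite{Lau} deduced the full conjecture from the Elliott--Halberstam conjecture.

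The unconditional results do not identify a single positive limit point. This remains so if the two primes are not required to be consecutive. For example, it is not known whether $p-p'\sim\log p$ along some sequence of pairs of primes. The difficulty is that the sieve does not say which members of the tuple are prime.

Forms in more variables were first considered by Erd\H{o}s and Tur\'an \cite{ET}, who showed that $p_{n+1}-2p_n+p_{n-1}$ changes sign infinitely often. Pintz \cite{Pintz3} proved their conjecture with P\'olya on the sign changes of general forms. In this paper we prescribe the value of the form. We are able to do this for every balanced form other than the multiples of $t_1-t_2$.

\begin{thrm}\label{thrm:Limit}
Let $\Psi$ be a balanced form in $k\ge3$ variables. There is an integer $m=m(\Psi)$ such that every real number is a limit point of the sequence
\[\frac{\Psi(p_{n+j_1},\dots,p_{n+j_k})}{\log p_n}\]
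for some choice of distinct $j_1,\dots,j_k\in\{0,\dots,m\}$. Moreover, there is an absolute constant $m$ such that every real number is a limit point of
\[\frac{p_{n+a}-2p_n+p_{n-b}}{\log p_n}\]
for some $1\le a,b\le m$.
\end{thrm}

Each range of values is also attained with the expected order of frequency.

\begin{thrm}\label{thrm:Proportion}
Let $\Psi$ be a balanced form in $k\ge3$ variables, and let $\mathcal{I}$ be a non-empty open interval. There is a $\lambda>0$ such that, for all large $x$, there are $\gg_{\Psi,\mathcal I}x/\log x$ tuples of distinct primes $q_1,\dots,q_k\in[x,3x]$ with
\[\frac{\Psi(q_1,\dots,q_k)}{\log x}\in\mathcal{I},\qquad \max_{i,j}|q_i-q_j|\le\lambda\log x.\]
\end{thrm}

By the upper bound sieve only $O(x/\log x)$ tuples satisfy the second condition, so a positive proportion of them satisfy the first. If we ask for fewer solutions, then we can prescribe the value of $\Psi$ up to a bounded error.

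\begin{thrm}\label{thrm:Bounded}
Let $\Psi$ be a balanced form in $k\ge3$ variables. There is a constant $C=C(\Psi)$ such that for every $x\ge C$ and every real $N$ with $|N|\le x/C$, there are at least $x/(\log x)^{C}$ tuples of distinct primes $q_1,\dots,q_k\in[x,3x]$ with
\[|\Psi(q_1,\dots,q_k)-N|\le C,\qquad\max_{i,j}|q_i-q_j|\le C(|N|+1).\]
\end{thrm}

There are no exceptional pairs $(N,x)$ here, and $N$ may be bounded, or of size $\log x$, or a power of $x$.

These theorems fall short of the conjecture of Erd\H{o}s. We prove nothing new about $t_1-t_2$, and we cannot take $a=b=1$ in Theorem \ref{thrm:Limit}. The next section explains why two variables are out of reach of our argument, and why three are only just within it.

\section{Sets of density one quarter}
Following \cite{BFM}, we place a block of many shifts near each of $r$ prescribed points, and apply Maynard's weights to the union of the blocks. A second moment argument then gives translates in which a fixed proportion $\alpha$ of the blocks contain a prime. The Bombieri--Vinogradov theorem and Selberg's sieve allow any $\alpha<1/4$, and Merikoski \cite{Merikoski} reached a value slightly above $1/4$ by using Chen's sieve. Because of the parity obstruction, sieve arguments of this type cannot give $\alpha>1/2$.

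We have no control over which blocks contain primes. We therefore need a finite set $S\subset\QQ$ such that \emph{every} subset of $S$ of density $\alpha$ contains a solution of $\Psi(s_1,\dots,s_k)=1$. The blocks will be placed at the points $Ns$ with $s\in S$.

For a suitable $\phi$, the set of $s\in S$ for which the fractional part of $s/2+\phi$ lies in $[0,\alpha)$ has density at least $\alpha$. When $\alpha=1/2$ it contains no solution of $s_1-s_2=1$, and this is why we cannot treat two variables. When $\alpha=1/4$ it contains no solution of
\begin{equation}
s_1-2s_2+s_3=1.\label{eq:Second}
\end{equation}
In the other direction, the problem for \eqref{eq:Second} reduces to showing that $A+A-2\cdot A$ is the whole group when $A$ is a subset of measure $\alpha$ in a compact connected abelian group. Here $2\cdot A=\{2y:y\in A\}$. Kneser's inequality gives this for $\alpha>1/3$, which is more than the sieve results above provide.

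Our main new observation is that the threshold is exactly $1/4$. Suppose that $A+A$ misses a translate of $2\cdot A$ in a torus. If $2^j\cdot A$ has measure less than $2\alpha$, then $A$ fills more than half of a typical fibre of $y\mapsto2^jy$ that it meets. Thus $A+A$ contains complete fibres, and we show that these have total measure at least $2\alpha$. It follows that $2^{j+1}\cdot A$ has measure at most $1-2\alpha$. When $\alpha>1/4$ this is again less than $2\alpha$, and so the argument can be repeated indefinitely. This is a contradiction, since the measure of $2^j\cdot A$ tends to $1$.

\section{Notation}
We write $p_n$ for the $n$th prime, and the letter $p$ always denotes a prime. A finite set of integers is admissible if it omits a residue class modulo every prime. We let $x$ be large and put $L=\log x$. We write $\omega_\eta(n)$ for the number of primes $p\le x^\eta$ dividing $n$. We use $\mu$ for the M\"obius function, $1_{\mathbb P}$ for the indicator function of the primes, and $e(t)$ for $e^{2\pi it}$. The letter $\epsilon$ denotes a small positive constant which may change from line to line.

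Implied constants may depend on the form $\Psi$ and on all fixed parameters and fixed smooth functions. They never depend on $x$, on $N$, or on the elements of the tuple $\cH$. Rescaling $\Psi$ does not affect our theorems, so we assume from now on that $k\ge3$ and $\gcd(a_1,\dots,a_k)=1$.

Compact groups are assumed to be abelian and metrizable. They carry the Haar probability measure, and $|A|$ is the measure of a Borel set $A$.

\section{Outline of the proof}
The arithmetic input is the following proposition. It holds for blocks in arbitrary positions, which is what allows the bounded error in Theorem \ref{thrm:Bounded}.

\begin{prpstn}\label{prpstn:Blocks}
Let $r\ge1$. There are a multiple $K$ of $r$ and a constant $\eta>0$ such that the following holds for all large $x$. Let $\cH\subset[0,x]$ be an admissible set of size $K$, partitioned into sets $\cH_1,\dots,\cH_r$ of equal size. Then there are $\gg_r x/L^K$ integers $n\in[x,2x]$ such that
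\begin{enumerate}
\item at least $0.2505\,r$ of the sets $n+\cH_j$ contain a prime;
\item $\omega_\eta(n+h)=0$ for all $h\in\cH$.
\end{enumerate}
\end{prpstn}

The constant has not been optimized, since anything greater than $1/4$ is enough for the next proposition.

\begin{prpstn}\label{prpstn:Config}
Let $\alpha>1/4$. For all sufficiently large $\ell$, the set
\[S_\ell=\{j/\ell!:\ j\in\ZZ,\ 0\le j<\ell\cdot\ell!\}\]
has the following property. Every subset of $S_\ell$ with at least $\alpha\,\#S_\ell$ elements contains $s_1,\dots,s_k$ such that
\begin{equation}
\Psi(s_1,\dots,s_k)=1,\qquad|s_i-s_j|>1\quad(i\ne j).\label{eq:Solution}
\end{equation}
\end{prpstn}

For Theorem \ref{thrm:Limit} we must also make the integers between the blocks composite. For this purpose only, we quote a known result.

\begin{lmm}[Banks--Freiberg--Maynard, Merikoski]\label{lmm:Quoted}
For each $r\ge5$ there is a $K=K(r)$ with the following property. Fix distinct real numbers $\beta_1,\dots,\beta_r$. For every large $x$ there are a real number $y\asymp x$ and a string of at most $K$ consecutive primes which, for at least $(r-1)/3.99$ values of $j$, contains a prime of the form $y+(\beta_j+o(1))L$.
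\end{lmm}

Indeed, \cite[Lemma 5.2]{BFM} constructs an admissible tuple whose elements lie near prescribed multiples of $L$, together with a residue class of translates in which all the intermediate integers are composite. Merikoski \cite{Merikoski} shows, for every $a\ge 1$, that if a sufficiently long tuple of this kind is split into $\lceil3.99a\rceil+1$ equal parts, then one of these translates has primes in $a+1$ of the parts. Lemma \ref{lmm:Quoted} is the case where $a$ is maximal subject to $\lceil3.99a\rceil+1\le r$.

We now deduce the theorems. We fix $\ell$ so large that Proposition \ref{prpstn:Config} holds with $\alpha=0.2505$, and that $r=\#S_\ell$ satisfies $(r-1)/3.99\ge0.2505\,r$. We index blocks by the elements of $S=S_\ell$.

\begin{proof}[Proof of Theorem \ref{thrm:Limit}]
Let $\beta\ne0$, and apply Lemma \ref{lmm:Quoted} to the numbers $\beta s$ with $s\in S$. By Proposition \ref{prpstn:Config}, the resulting string contains primes $q_i=y+(\beta s_i+o(1))L$ with $s_1,\dots,s_k$ satisfying \eqref{eq:Solution}. These primes are distinct, and $\Psi(q_1,\dots,q_k)=(\beta+o(1))L$ because $\Psi$ is balanced. Their positions in the string are constant along some sequence $x\to\infty$. Thus $\beta$ is a limit point of one of the sequences in the theorem, with $m=K$. A finite union of closed sets is closed, so $\beta=0$ is covered too.

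If $\Psi=t_1-2t_2+t_3$, then \eqref{eq:Solution} forces $s_2$ to lie between $s_1$ and $s_3$. Hence $q_2$ lies between $q_1$ and $q_3$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Bounded}]
Take $K$ from Proposition \ref{prpstn:Blocks}. Put $W=\prod_{p\le K}p$ and $y_s=sN+\ell|N|$, so that $0\le y_s\le2\ell|N|$. Each interval $[y_s,y_s+KW]$ contains at least $K$ multiples of $W$. We may therefore choose disjoint sets $\cH_s\subset[y_s,y_s+KW]$, each consisting of $K/r$ multiples of $W$. Their union $\cH$ is admissible, and lies in $[0,x]$ if $C$ is large.

For each $n$ given by Proposition \ref{prpstn:Blocks}, Proposition \ref{prpstn:Config} provides distinct primes $q_i\in n+\cH_{s_i}$ with $\Psi(s_1,\dots,s_k)=1$. These satisfy $\Psi(q_1,\dots,q_k)=N+O(1)$ and $q_i-q_j\ll|N|+1$. A given tuple of primes arises from at most $K$ values of $n$, so we obtain $\gg x/L^K$ tuples.
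\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Proportion}]
We average the last argument over tuples, as in \cite{GPY4} and \cite{Dense}. Take $\beta\in\mathcal I$ and $N=\beta L$. We now allow the disjoint sets $\cH_s$ to consist of any $K/r$ multiples of $W$ in $[y_s,y_s+\epsilon L]$, which gives $\gg L^K$ choices. If $\epsilon$ is small, then all the resulting tuples of primes satisfy the conditions of the theorem with $\lambda=2\ell|\beta|+1$.

Let $\mathcal N$ be the set of $n$ given by Proposition \ref{prpstn:Blocks} for at least one of these choices. Let $R(n)$ be the number of integers $h\in[0,\lambda L]$ with $\omega_\eta(n+h)=0$. An integer $n$ arises from at most $R(n)^K$ choices, so
\[\sum_{n\in\mathcal N}R(n)^K\gg x.\]
The upper bound sieve and Gallagher's mean value theorem for the singular series \cite{Gallagher} give $\sum_{x\le n\le2x}R(n)^{2K}\ll x$. Hence $\#\mathcal N\gg x$ by Cauchy--Schwarz. Each tuple of primes arises from $O(L)$ values of $n$, which completes the proof.
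\end{proof}

We prove Proposition \ref{prpstn:Blocks} in Sections \ref{sctn:Sums} and \ref{sctn:Weights}, and Proposition \ref{prpstn:Config} in Sections \ref{sctn:Sumsets} and \ref{sctn:Finite}.

\section{Correlations of divisor sums}\label{sctn:Sums}
In this section $K$ and $0<\delta\le10^{-4}$ are fixed, and $\cH=\{h_1,\dots,h_K\}\subset[0,x]$ is admissible. For a smooth compactly supported $F:[0,\infty)\to\RR$ we put
\[\lambda_F(n)=\sum_{d\mid n}\mu(d)F\Bigl(\frac{\log d}{L}\Bigr).\]
By smoothing the function $\max(0,1-t/0.251)$, we fix a smooth $\Theta:[0,\infty)\to[0,1]$ supported on $[0,0.251]$ such that
\[\Theta(0)=1,\qquad\kappa:=\int_0^\infty\Theta'(t)^2dt<\frac1{0.2509}.\]
Then $B(n)=\lambda_\Theta(n)^2$ is non-negative, and equals $1$ at primes $n\ge x$. We can write $B(n)=\sum_{q\mid n}b_q$, where $b_q\ll x^\epsilon$ is supported on square-free $q\le Q:=x^{0.502}$.

We fix a smooth $w\ge0$ supported on $[1,2]$ with integral $1$, and write $\mathcal A(g)$ for the mean value of a periodic function $g$ of $n$. Since $Q^2>x$, the correlation of two shifts of $B$ cannot be evaluated trivially. We use the bound of Duke, Friedlander and Iwaniec \cite[Theorem 2]{DFI}, which states that for any integer $a\ne0$ and any complex coefficients
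\begin{equation}
\sum_{\substack{M_1<m_1\le2M_1\\M_2<m_2\le2M_2\\(m_1,m_2)=1}}\alpha_{m_1}\beta_{m_2}e\Bigl(\frac{a\overline{m_1}}{m_2}\Bigr)\ll\|\alpha\|_2\|\beta\|_2(|a|+M_1M_2)^{3/8}(M_1+M_2)^{11/48+\epsilon}.\label{eq:DFI}
\end{equation}
Here a bar denotes the inverse modulo the denominator.

\begin{lmm}\label{lmm:Kloosterman}
Let $h,h'\in[0,x]$ be distinct integers, let $v\le x^{2\delta}$ be square-free, and let $g(n)=1_{n\equiv c\ (\mathrm{mod}\ v)}B(n+h)B(n+h')$. Then
\[\sum_nw(n/x)g(n)=x\mathcal A(g)+O(x^{1-3\delta}).\]
\end{lmm}
\begin{proof}
We expand $g$ as a sum over $q\mid n+h$ and $q'\mid n+h'$. These conditions are incompatible unless $d=(q,q')$ divides $h-h'$, so there are $O(x^\epsilon)$ possibilities for $d$. A given $d$ contributes $O(x^{1+\epsilon}/d)$ both to the sum and to $x\mathcal A(g)$. We may therefore fix $d\le x^{4\delta}$.

Let $R\le x^{6\delta}$ be the least common multiple of $v$ and $d$. We also fix $u=(q,R)$ and $u'=(q',R)$, at the cost of a factor $x^\epsilon$. Then $q=uq_1$ and $q'=u'q_2$, where $q_1$ and $q_2$ run over integers coprime to $R$ and to each other. If the conditions on $n'=n+h$ are compatible, they take the form
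\[n'\equiv c'\pmod R,\qquad n'\equiv0\pmod{q_1},\qquad n'\equiv h-h'\pmod{q_2},\]
with $c'$ independent of $q_1,q_2$. Let $w_1(t)=w(t-h/x)$, which is supported on $[1,3]$. By Poisson summation the weighted number of such $n'$ is
\[\sum_{l\in\ZZ}e\Bigl(\frac{lc'\overline{q_1q_2}}{R}+\frac{l(h-h')\overline{Rq_1}}{q_2}\Bigr)\int w_1\Bigl(\frac{Rq_1q_2y}{x}\Bigr)e(-ly)dy.\]
The terms with $l=0$ give $x\mathcal A(g)$.

In the other terms we restrict $q_1,q_2$ to dyadic ranges $q_i\asymp Q_i$. The terms with $|l|>x^{\epsilon-1}RQ_1Q_2$ are negligible, and the integral is over $y\asymp x/(RQ_1Q_2)$. Thus the remaining sum over $l\ne0$ and integral over $y$ have total mass $O(x^\epsilon)$. We separate $q_1$ and $q_2$ in $w_1$ by Mellin inversion. At the cost of a factor $R$ we fix $q_1$ modulo $R$, after which the first part of the phase depends only on $q_2$.

We now apply \eqref{eq:DFI} with $m_1=Rq_1$, $m_2=q_2$ and $a=l(h-h')\ll x^\epsilon RQ^2$. The terms with $l\ne0$ contribute
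\[\ll x^\epsilon R\cdot Q(RQ^2)^{3/8}(RQ)^{11/48}\ll x^\epsilon R^2Q^{95/48}\ll x^{0.995},\]
which is acceptable.
\end{proof}

Let $\nu_p$ be the number of residue classes modulo $p$ met by $\cH$, and put
\[\sigma_p=\Bigl(1-\frac{\nu_p}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-K},\qquad\mathfrak S=\prod_p\sigma_p,\qquad\langle g\rangle=\frac{L^K}{\mathfrak Sx}\sum_nw(n/x)g(n).\]
Since $\nu_p\le\min(K,p-1)$, we have $\mathfrak S\gg1$. We call a family of smooth functions $F_1,\dots,F_K$ \emph{short} if each $F_i$ is supported on an interval $[0,t_i]$, with $\sum_it_i\le\delta$.

\begin{lmm}\label{lmm:Sums}
Fix short families $(F_i)$ and $(G_i)$. For $V\subseteq\{1,\dots,K\}$ let
\[\Pi_V(n)=\prod_{i\notin V}\lambda_{F_i}(n+h_i)\lambda_{G_i}(n+h_i),\qquad c_V=\prod_{i\notin V}\int_0^\infty F_i'(t)G_i'(t)dt.\]
Then for $j\ne l$ and fixed $0<\eta\le\delta$ we have
\begin{align}
\langle\Pi_\emptyset\rangle&=c_\emptyset+o(1),\label{eq:S1}\\
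\langle1_{\mathbb P}(n+h_j)\Pi_{\{j\}}\rangle&=c_{\{j\}}+o(1),\label{eq:S2}\\
\langle B(n+h_j)\Pi_{\{j\}}\rangle&=\kappa c_{\{j\}}+o(1),\label{eq:S3}\\
\langle B(n+h_j)B(n+h_l)\Pi_{\{j,l\}}\rangle&=\kappa^2c_{\{j,l\}}+o(1),\label{eq:S4}\\
\langle\omega_\delta(n+h_j)B(n+h_j)\Pi_{\{j\}}\rangle&=\gamma c_{\{j\}}+o(1),\label{eq:S5}\\
|\langle\omega_\eta(n+h_j)\Pi_\emptyset\rangle|&\le C_1\eta^2+o(1).\label{eq:S6}
\end{align}
Here $\gamma$ depends only on $\delta$ and $x$, and $|\gamma|\le C_0\delta^2$ for an absolute constant $C_0$. The constant $C_1$ depends only on the two families.
\end{lmm}
\begin{proof}
We first pass to mean values. In \eqref{eq:S1}, \eqref{eq:S3}, \eqref{eq:S5} and \eqref{eq:S6} the summand $g$ is a linear combination of indicator functions of residue classes, and the absolute values of the coefficients sum to $O(Qx^{3\delta+\epsilon})$. Thus $\sum_nw(n/x)g(n)=x\mathcal A(g)+O(x^{0.6})$.

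The function $\Pi_{\{j,l\}}$ is a combination, with bounded coefficients, of $O(x^{2\delta+\epsilon})$ residue classes to square-free moduli at most $x^{2\delta}$. Hence Lemma \ref{lmm:Kloosterman} gives the same formula in the case \eqref{eq:S4}, with error $O(x^{1-\delta/2})$.

In the case \eqref{eq:S2}, the Bombieri--Vinogradov theorem (with divisor-bounded weights) shows that the sum is
\[(1+o(1))\frac xL\mathcal A_j(\Pi_{\{j\}})+O(xL^{-K-1}),\]
where $\mathcal A_j$ is the mean over those residue classes for which $n+h_j$ is coprime to the period.

We compute the mean values by the Fourier method of \cite{Polymath}, keeping track of the primes which divide $\Delta=\prod_{i<i'}|h_i-h_{i'}|$. We regard $B$ as $\lambda_{F_i}\lambda_{G_i}$ with $F_i=G_i=\Theta$. Let $U=\{1,\dots,K\}$, except that $j$ is omitted from $U$ in the case \eqref{eq:S2}. For $t\ge0$ we can write
\[F_i(t)=\int\widetilde F_i(\xi_i)e^{-(1+\mathrm i\xi_i)t}d\xi_i,\qquad G_i(t)=\int\widetilde G_i(\xi_i')e^{-(1+\mathrm i\xi_i')t}d\xi_i'\]
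with $\widetilde F_i,\widetilde G_i$ rapidly decreasing. Put
\[s_i=\frac{1+\mathrm i\xi_i}L,\qquad s_i'=\frac{1+\mathrm i\xi_i'}L,\qquad z_i(p)=(1-p^{-s_i})(1-p^{-s_i'}).\]
By the Chinese remainder theorem, the mean values for \eqref{eq:S1}--\eqref{eq:S4} are equal to
\begin{equation}
\int\Bigl(\prod_pE_p\Bigr)\prod_{i\in U}\widetilde F_i(\xi_i)\widetilde G_i(\xi_i')d\xi_id\xi_i'.\label{eq:Integral}
\end{equation}
Here $E_p$ is the average of $\prod_{i\in U,\,p\mid n+h_i}z_i(p)$ over $n$ modulo $p$, with the class $-h_j$ excluded in the case \eqref{eq:S2}. The expansion converges absolutely, and is bounded by $\prod_p(1+O(p^{-1-1/L}))\ll L^{O(1)}$. We may therefore restrict to $|\xi_i|,|\xi_i'|\le L^{1/2}$.

We compare $E_p$ with
\[E_p^*=\prod_{i\in U}\frac{(1-p^{-1-s_i})(1-p^{-1-s_i'})}{1-p^{-1-s_i-s_i'}}.\]
Replacing all the $s_i,s_i'$ by $0$ changes $E_p$ and $E_p^*$ by $O(L^{-1/2}(\log p)/p)$. The resulting quantities are both $\gg1$, and their ratio is $\sigma_p$. Hence
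\[E_p/E_p^*=\sigma_p\bigl(1+O(L^{-1/2}(\log p)/p)\bigr).\]
We use this when $p\le L$ or $p\mid\Delta$. Since $\log\Delta\ll L$, the sum of $(\log p)/p$ over these primes is $O(\log L)$. For all other primes, $E_p$ and $E_p^*$ are both $1+\sum_{i\in U}(z_i(p)-1)/p+O(p^{-2})$, and $\sigma_p=1+O(p^{-2})$. It follows that
\begin{align*}
\prod_pE_p&=(1+o(1))\mathfrak S\prod_{i\in U}\frac{\zeta(1+s_i+s_i')}{\zeta(1+s_i)\zeta(1+s_i')}\\
&=(1+o(1))\frac{\mathfrak S}{L^{\#U}}\prod_{i\in U}D(\xi_i,\xi_i'),
\end{align*}
where $D(\xi,\xi')=(1+\mathrm i\xi)(1+\mathrm i\xi')/(2+\mathrm i\xi+\mathrm i\xi')$. Differentiating the integral representations of $F_i$ and $G_i$ shows that $\iint D\widetilde F_i\widetilde G_i=\int_0^\infty F_i'G_i'$. This proves \eqref{eq:S1}--\eqref{eq:S4}.

For the last two estimates we impose a further condition $p\mid n+h_j$. This replaces $E_p$ by $p^{-1}\prod_{h_i\equiv h_j\,(\mathrm{mod}\,p)}z_i(p)$. In the truncated range the integrand is therefore multiplied by $(1+O(1/p))z_j(p)/p$ if $p\nmid\Delta$, and by $O(|z_j(p)|/p)$ if $p\mid\Delta$. We have
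\begin{equation}
|z_j(p)|\le(1+|\xi_j|)(1+|\xi_j'|)\frac{(\log p)^2}{L^2}.\label{eq:z}
\end{equation}
We sum over $p\le x^\eta$. The truncation error remains negligible, and by \eqref{eq:z} the terms $O(1/p)$ and the primes dividing $\Delta$ contribute $o(\mathfrak SL^{-K})$. The rest of the integral factors as before, except that the $j$th factor is now
\[\iint D(\xi_j,\xi_j')\Bigl(\sum_{p\le x^\eta}\frac{z_j(p)}p\Bigr)\widetilde F_j(\xi_j)\widetilde G_j(\xi_j')d\xi_jd\xi_j'.\]
By \eqref{eq:z} this is $O(\eta^2)$, with a constant depending only on $F_j$ and $G_j$. This proves \eqref{eq:S6}. Taking $F_j=G_j=\Theta$ and $\eta=\delta$ gives \eqref{eq:S5}.
\end{proof}

\section{Choice of the sieve weights}\label{sctn:Weights}
For a symmetric function $f$ on $[0,\infty)^K$ we let
\begin{gather*}
I=\int f^2\,dt_1\dots dt_K,\qquad J_1=\int\Bigl(\int f\,dt_1\Bigr)^2dt_2\dots dt_K,\\
J_2=\int\Bigl(\iint f\,dt_1dt_2\Bigr)^2dt_3\dots dt_K.
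\end{gather*}

\begin{lmm}\label{lmm:Choice}
Let $M>0$. For all large $K$ there is a symmetric function $f$, which is a finite sum of products $f_1(t_1)\cdots f_K(t_K)$ over short families $(f_i)$, such that
\[KJ_1>MI,\qquad IJ_2<(1+\delta)J_1^2.\]
\end{lmm}
\begin{proof}
We use the function of \cite[Section 7]{Maynard}. Fix $A>2M/\delta$ and put $T=(e^A-1)/A$. Let $g(u)$ be proportional to $1/(1+Au)$ on $[0,T]$ and zero elsewhere, normalized so that $g\ge0$ and $\int g^2=1$. Direct integration gives
\[\Bigl(\int g(u)du\Bigr)^2\ge A,\qquad\int ug(u)^2du=\frac1{1-e^{-A}}-\frac1A<1.\]
Let $f$ be the restriction of $\prod_ig(Kt_i/\delta)$ to the simplex $\sum_it_i\le\delta$. With $I'=(\delta/K)^K$ and $\theta=(\delta/K)(\int g)^2$, we have
\[I\le I',\qquad J_2\le\theta^2I',\qquad J_1\ge\theta I'\,\mathbf P(u_2+\dots+u_K\le K-T),\]
where the $u_i$ are independent with density $g^2$. By the law of large numbers the probability tends to $1$, so both inequalities hold for large $K$.

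The quantities $I,J_1,J_2$ are continuous on $L^2$ of the simplex. We may therefore replace $f$ by a symmetric finite sum of smooth product functions, each supported on a cube inside the simplex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Blocks}]
We will choose $\delta$ small, then $M$ large in terms of $\delta$ and $r$, and then a multiple $K$ of $r$ for which Lemma \ref{lmm:Choice} applies. Write $f=\sum_a\prod_if_{a,i}(t_i)$, and put
\[F_{a,i}(t)=\int_t^\infty f_{a,i}(u)du,\qquad\psi(n)=\sum_a\prod_{i=1}^K\lambda_{F_{a,i}}(n+h_i).\]
We choose $n$ at random, with probability proportional to $w(n/x)\psi(n)^2$. By \eqref{eq:S1} we have $\langle\psi^2\rangle=I+o(1)$.

Let $\psi_V$ be obtained from $\psi$ by replacing $\lambda_{F_{a,i}}(n+h_i)$ with $F_{a,i}(0)$ for each $i\in V$. Then $\psi(n)=\psi_V(n)$ whenever $\omega_\delta(n+h_i)=0$ for all $i\in V$. The square $\psi_V^2$ is a linear combination of functions $\Pi_V$. The same combination of the constants $c_V$ equals $J_1$ if $\#V=1$, and $J_2$ if $\#V=2$.

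Fix one block $\cH'$ of the partition, and let
\[X=\sum_{h\in\cH'}1_{\mathbb P}(n+h),\qquad Y=\sum_{h\in\cH'}B(n+h)1_{\omega_\delta(n+h)=0},\qquad m=\frac{KJ_1}{rI}>\frac Mr.\]
Then $X\le Y$, and $\mathbf EX=m+o(1)$ by \eqref{eq:S2}. We show that $Y$ is concentrated near $\kappa m$. In each term of $\mathbf EY$ we replace $\psi$ by the appropriate $\psi_{\{j\}}$, and then use $1-\omega_\delta\le1_{\omega_\delta=0}\le1$. By \eqref{eq:S3} and \eqref{eq:S5} this gives
\[(\kappa-C_0\delta^2)m+o(1)\le\mathbf EY\le\kappa m+o(1).\]
Each term of $Y$ is at most $4^{2/\delta}$, which bounds the diagonal terms of $\mathbf EY^2$. In the off-diagonal terms we replace $\psi$ by $\psi_{\{j,l\}}$, drop the two indicator functions, and use \eqref{eq:S4}. Since $IJ_2<(1+\delta)J_1^2$, we find
\[\mathbf EY^2\le4^{2/\delta}\kappa m+(1+\delta)\kappa^2m^2+o(1).\]
Consequently, if $\delta$ is small and $M$ is large,
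\[\mathbf E(Y-\kappa m)^2\le4^{2/\delta}\kappa m+(\delta\kappa^2+2\kappa C_0\delta^2)m^2+o(1)\le(10^{-4}\kappa m)^2.\]
It follows that
\[m+o(1)=\mathbf EX\le\mathbf E(Y1_{X>0})\le\kappa m\bigl(\mathbf P(X>0)+10^{-4}\bigr),\]
and so $\mathbf P(X>0)\ge0.2507$ for large $x$.

This holds for each block. The proportion of blocks containing a prime therefore has mean at least $0.2507$, and so condition (1) holds with probability at least $2\cdot10^{-4}$. By \eqref{eq:S6}, condition (2) fails with probability at most $10^{-4}$ if $\eta$ is small in terms of $f$. When (2) holds we have $\psi(n)\ll1$. Thus the number of $n$ satisfying both conditions is $\gg\mathfrak Sx/L^K\gg x/L^K$.
\end{proof}

\section{Sumsets in connected groups}\label{sctn:Sumsets}
Let $\GG$ be a compact connected group. Its dual $\widehat\GG$, which we write additively, is torsion-free. For an integer $a\ne0$ the map $y\mapsto ay$ is surjective, and so preserves Haar measure. For bounded $f$ we let $f^{(a)}$ be the density of the image of the measure $f(y)dy$ under this map. Its Fourier coefficient at $\chi$ is $\widehat f(a\chi)$, and if $0\le f\le1$ then $0\le f^{(a)}\le1$.

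\begin{prpstn}\label{prpstn:Compact}
Let $f:\GG\to[0,1]$ be measurable with $\int f>1/4$. Then the continuous function $R_f=f^{(a_1)}*\dots*f^{(a_k)}$ is positive everywhere.
\end{prpstn}

For small $\epsilon$ the set $A=\{f>\epsilon\}$ has measure $\alpha>1/4$, and $R_f\ge\epsilon^kR_{1_A}$. It is therefore enough to treat $f=1_A$ with $A$ Borel. We use Kneser's inequality in the following form.

\begin{lmm}\label{lmm:Kneser}
If $X,Y\subseteq\GG$ have positive measure, then
\[|\{1_X*1_Y>0\}|\ge\min(1,|X|+|Y|).\]
\end{lmm}
\begin{proof}
Choose symmetric neighbourhoods $V_n$ of $0$ such that the averages of $1_X$ and $1_Y$ over $y+V_n$ converge to $1_X(y)$ and $1_Y(y)$ for almost all $y$. Let $X'$ and $Y'$ be the sets on which these limits equal $1$. Then $1_X*1_Y>0$ on $X'+Y'$. Kneser \cite{Kneser} proved that $|X''+Y''|\ge\min(1,|X''|+|Y''|)$ for non-empty compact sets $X'',Y''\subseteq\GG$. We apply this to large compact subsets of $X'$ and $Y'$.
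\end{proof}

The next lemma is the critical case.

\begin{lmm}\label{lmm:Doubling}
If $|A|>1/4$, then $\int_A(1_A*1_A)(g+2z)dz>0$ for every $g\in\GG$.
\end{lmm}
\begin{proof}
Suppose that the integral vanishes for some $g$. It then also vanishes with $A$ replaced by any subset. We have $|A|\le1/2$, since otherwise $1_A*1_A$ is positive everywhere.

Let $\Gamma$ be a finitely generated subgroup of $\widehat\GG$, and let $Z_j\subseteq\GG$ be the annihilator of $2^j\Gamma$. Note that $2\cdot Z_{j+1}\subseteq Z_j$. Define
\[f_j(y)=\int_{Z_j}1_A(y+z)dz,\qquad u_j=|\{f_j>0\}|.\]
The Fourier series of $f_j$ is that of $1_A$ restricted to $2^j\Gamma$. We choose $\Gamma$ so that $\|1_A-f_0\|_2$ is small enough for $A\cap\{f_0>2/3\}$ to have measure $\alpha>1/4$. We replace $A$ by this subset, and redefine $f_j$ and $u_j$ accordingly. Now $f_0$ exceeds $2/3$ wherever it is non-zero, so $u_0<2\alpha$. Since $\Gamma$ is free, $\bigcap_j2^j\Gamma=\{0\}$. Hence $f_j\to\alpha$ in $L^2$, and so $u_j\to1$.

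We claim that
\begin{equation}
u_j<2\alpha\quad\Longrightarrow\quad u_{j+1}\le1-2\alpha.\label{eq:Step}
\end{equation}
As $1-2\alpha<2\alpha$, this gives $u_j\le1-2\alpha$ for all $j\ge1$, which is a contradiction.

Assume that $u_j<2\alpha$. Since $f_j$ has mean $\alpha$, its essential supremum $\tau$ exceeds $1/2$. The function $b(t)=|\{f_j>t\}|$ is positive for $0\le t<\tau$, and
\[\int_{1-\tau}^\tau b(t)dt=\alpha-\int_0^{1-\tau}b(t)dt\ge\alpha-(1-\tau)u_j\ge(2\tau-1)\alpha.\]
Thus there is a $t\in(1-\tau,\tau)$ with $b(t)+b(1-t)\ge2\alpha$. Put
\[X=\{f_j>t\},\qquad Y=\{f_j>1-t\},\qquad V=\{1_X*1_Y>0\}.\]
The set $V$ is invariant under $Z_j$, and $|V|\ge2\alpha$ by Lemma \ref{lmm:Kneser}. For $v\in V$ we have
\begin{align*}
(1_A*1_A)(v)&=\int_\GG\int_{Z_j}1_A(y+z)1_A(v-y-z)\,dz\,dy\\
&\ge\int_\GG\max\bigl(0,f_j(y)+f_j(v-y)-1\bigr)dy>0.
\end{align*}
By our assumption, the set $V'=\{z:g+2z\in V\}$ therefore meets $A$ in a null set. It is invariant under $Z_{j+1}$, so $\int_{V'}f_{j+1}=|A\cap V'|=0$. Since $|V'|=|V|\ge2\alpha$, this proves \eqref{eq:Step}.
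\end{proof}

\begin{rmk}
The proof works with $2$ replaced by any integer $\lambda$ with $|\lambda|\ge2$. In particular, for $\lambda\ge3$, a measurable subset of $\RR/\ZZ$ with no solution of $y_1+y_2=\lambda y_3$ has measure at most $1/4$. This problem and its analogue modulo a prime were studied in \cite{CdR,CGG}, where inverse theorems for Kneser's inequality gave bounds a little below $1/3$.
\end{rmk}

For the other forms in three variables we need an inequality on the triangular lattice.

\begin{lmm}\label{lmm:Triangles}
Let $e_1,e_2$ be the standard basis of $\ZZ^2$. For non-negative $\phi\in\ell^2(\ZZ^2)$ we have
\[\sum_v\phi(v)\phi(v+e_1)\phi(v+e_2)\le3^{-5/4}\|\phi\|_2^3.\]
\end{lmm}
\begin{proof}
Colour the point $(i,j)$ by $i+2j$ modulo $3$, and let $\phi_0,\phi_1,\phi_2$ be the restrictions of $\phi$ to the colour classes. Each triangle $\{v,v+e_1,v+e_2\}$ has one vertex of each colour. Join its vertices of colours $1$ and $2$ by an edge $e$, and let the weight $w_e$ be the value of $\phi$ at its third vertex. The sum in the lemma is then $\phi_1^TM\phi_2$, where $M$ is the matrix of edge weights.

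These edges form the hexagonal lattice. Its faces are centred at the points of colour $0$, and each such point gives its weight to three alternate edges of its own hexagon. Two different hexagons share at most two vertices, and there are no cycles of length $4$. Summing over ordered pairs, we obtain
\begin{align*}
\|M\|^4\le\operatorname{tr}\bigl((M^TM)^2\bigr)&=\sum_ew_e^4+\sum_{\substack{e\ne e'\\e,e'\text{ adjacent}}}w_e^2w_{e'}^2\\
&\le3\sum_v\phi_0(v)^4+2\sum_{v\ne v'}\phi_0(v)^2\phi_0(v')^2\le3\|\phi_0\|_2^4.
\end{align*}
The lemma follows, since $\|\phi_0\|_2\|\phi_1\|_2\|\phi_2\|_2\le3^{-3/2}\|\phi\|_2^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Compact}]
Let $f=1_A$ with $|A|=\alpha>1/4$. Each $f^{(a_i)}$ is positive on a set of measure at least $\alpha$. If $k\ge4$, then Lemma \ref{lmm:Kneser} shows that $f^{(a_1)}*\dots*f^{(a_{k-1})}$ is positive on a set of measure at least $\min(1,3\alpha)>1-\alpha$. Its convolution with $f^{(a_k)}$ is then positive everywhere.

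Now let $k=3$. Changing the sign of $\Psi$ only reflects $R_f$. We may therefore suppose that the coefficients are $a,b,-c$, where $a,b$ are coprime positive integers and $c=a+b$. If $a=b=1$, then $R_f(g)$ is the integral in Lemma \ref{lmm:Doubling}.

Otherwise $a/c$ and $b/c$ are multiplicatively independent. Together with $-1$ they generate a group $\{\pm1\}\times\ZZ^2$, which acts freely on the non-zero elements of $\widehat\GG\otimes\QQ$. Let $\mathcal O$ be a union of $\ZZ^2$-orbits containing exactly one of $\pm v$ for each $v\ne0$. Let $\phi=|\widehat f|$, extended by zero to $\widehat\GG\otimes\QQ$. Then $\phi$ is even, and $\sum_{v\in\mathcal O}\phi(v)^2=\alpha(1-\alpha)/2$. Applying Lemma \ref{lmm:Triangles} to each orbit and using $1-\alpha<3\alpha$, we find that for every $g$
\begin{align*}
|R_f(g)-\alpha^3|&\le\sum_{\chi\ne0}\phi(a\chi)\phi(b\chi)\phi(c\chi)\le2\sum_{v\in\mathcal O}\phi(v)\phi\Bigl(\frac acv\Bigr)\phi\Bigl(\frac bcv\Bigr)\\
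&\le2\cdot3^{-5/4}\Bigl(\frac{\alpha(1-\alpha)}2\Bigr)^{3/2}\le\Bigl(\frac34\Bigr)^{1/4}\alpha^3.
\end{align*}
Hence $R_f(g)>0$.
\end{proof}

\section{Finite configurations}\label{sctn:Finite}
We deduce Proposition \ref{prpstn:Config} from Proposition \ref{prpstn:Compact}, following Furstenberg's proof of Roth's theorem \cite{Furstenberg}. For any fixed non-zero rational $c$, the dilates $cS_\ell$ form a F\o lner sequence in $\QQ$.

Suppose that Proposition \ref{prpstn:Config} fails. Let $\Omega\subseteq\{0,1\}^{\QQ}$ be the space of subsets of $\QQ$ containing no solution of \eqref{eq:Solution}. It is compact, and since $\Psi$ is balanced it is invariant under the shifts $T_sA=A-s$. For infinitely many $\ell$ there is an $A_\ell\in\Omega$ which is a subset of $S_\ell$ of density at least $\alpha$. Consider the distribution of $A_\ell-s$ for $s$ uniform in $S_\ell$. Any weak limit of these distributions is an invariant probability measure which gives mass at least $\alpha$ to the open and closed set
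\[E=\{A\in\Omega:0\in A\}.\]
By the Krein--Milman theorem there is an ergodic measure $\nu$ with $\nu(E)\ge\alpha$. We write $T_sF=F\circ T_s$.

Let $\mathcal M$ be a mean on the bounded functions on $\{\mathbf s\in\QQ^k:\Psi(\mathbf s)=1\}$ which is invariant under translation by $\ker\Psi$. For bounded functions $F_i$ on $\Omega$, define
\[\Lambda(F_1,\dots,F_k)=\mathcal M\Bigl(\int\prod_{i=1}^kT_{s_i}F_i\,d\nu\Bigr).\]
As $k\ge3$, the functional $s_i-s_j$ does not vanish on $\ker\Psi$ for $i\ne j$. The set $\{|s_i-s_j|\le1\}$ therefore has infinitely many disjoint translates, and so has mean $0$. By the definition of $\Omega$, it follows that
\begin{equation}
\Lambda(1_E,\dots,1_E)=0.\label{eq:Zero}
\end{equation}

Let $\mathcal K\subseteq L^2(\nu)$ be the closed span of the eigenfunctions of the action. By the Halmos--von Neumann theorem there are a compact group $\GG$, a homomorphism $\iota:\QQ\to\GG$ with dense image, and a measure-preserving map $\pi:\Omega\to\GG$ such that
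\[\pi\circ T_s=\pi+\iota(s),\qquad\mathcal K=\{f\circ\pi:f\in L^2(\GG)\}.\]
Since $\QQ$ has no non-trivial character of finite order, $\GG$ is connected.

\begin{lmm}\label{lmm:Characteristic}
If $F_1,\dots,F_k$ take values in $[-1,1]$ and one of them is orthogonal to $\mathcal K$, then $\Lambda(F_1,\dots,F_k)=0$.
\end{lmm}
\begin{proof}
Suppose that $F_1\perp\mathcal K$. The coefficients $a_2,\dots,a_k$ cannot all equal $-a_1$, so we may assume that $a_1+a_2\ne0$. By invariance we can average over the translates of $\mathbf s$ by $(t+h)(a_2,-a_1,0,\dots,0)$, with $t\in S_\ell$ and $h\in S_{\ell'}$. Writing $\mathbf E$ for these averages, Cauchy--Schwarz gives
\begin{align*}
|\Lambda|^2&\le\sup_{s_1,s_2}\mathbf E_t\bigl\|\mathbf E_h\,T_{s_1+a_2(t+h)}F_1\cdot T_{s_2-a_1(t+h)}F_2\bigr\|_2^2\\
&\le\mathbf E_{h,h'}\bigl\|\mathbf E_t\,T_{(a_1+a_2)t}(T_{a_2h}F_1\cdot T_{a_2h'}F_1)\bigr\|_2.
\end{align*}
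In the second line we expanded the square and applied $T_{a_1t}$ to the integrand. Letting $\ell\to\infty$, the mean ergodic theorem gives
\[|\Lambda|^2\le\mathbf E_{h,h'}\Bigl|\int T_{a_2(h-h')}F_1\cdot F_1\,d\nu\Bigr|.\]
The spectral measure of $F_1$ has no atoms, so by Wiener's lemma the right hand side tends to $0$ as $\ell'\to\infty$.
\end{proof}

\begin{lmm}\label{lmm:Evaluate}
For bounded measurable functions $f_1,\dots,f_k$ on $\GG$ we have
\[\Lambda(f_1\circ\pi,\dots,f_k\circ\pi)=(f_1^{(a_1)}*\dots*f_k^{(a_k)})(\iota(1)).\]
\end{lmm}
\begin{proof}
Both sides are multilinear and continuous in the $L^k$ norms, so we may take each $f_i$ to be a character $\chi_i$. If there is a $\chi$ with $\chi_i=a_i\chi$ for all $i$, then both sides equal $\chi(\iota(1))$. Otherwise the right hand side is $0$.

By invariance, the left hand side is $0$ unless $\mathbf s\mapsto\prod_i\chi_i(\iota(s_i))$ is trivial on $\ker\Psi$. In that case this function equals $\theta(\Psi(\mathbf s))$ for a character $\theta$ of $\QQ$. Choose integers $n_i$ with $\sum_in_ia_i=1$, and put $\chi=\sum_in_i\chi_i$. Then $\chi\circ\iota=\theta$, and so $\chi_i=a_i\chi$ for all $i$. This is the case already treated.
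\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Config}]
The projection of $1_E$ to $\mathcal K$ is $f\circ\pi$ for some $f:\GG\to[0,1]$ with $\int f=\nu(E)>1/4$. By Lemma \ref{lmm:Characteristic}, we can replace the $k$ copies of $1_E$ in \eqref{eq:Zero} by $f\circ\pi$, one at a time. Lemma \ref{lmm:Evaluate} then gives $R_f(\iota(1))=0$, which contradicts Proposition \ref{prpstn:Compact}.
\end{proof}

\end{document}
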